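\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{geometry}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{remark}{Remark}

\title{The Backscattering And Fixed Angle Problems\\ For The Fractional Schr\"odinger Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent \textbf{ABSTRACT.}\, We study two formally determined inverse scattering problems for $(-\Delta+m^2)^s+q$ in dimensions $n\geq 2$. For $m>0$ and irrational $s$, we show that every bounded, compactly supported potential is determined by its backscattering data, and also by the data of one incident direction. For the relativistic Hamiltonian ($s=\frac12$) we prove the same for potentials bounded by half the rest energy. For $m=0$ and irrational $s$, one incident direction determines every smooth, compactly supported potential. For all $m$ and $s$, backscattering determines the convex hull of the support of a real potential.

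\section{Introduction}

The scattering amplitude $a_q(k,\theta,\omega)$ of the Schr\"odinger operator $-\Delta+q$ in $\mathbb{R}^n$ depends on a wave number $k$, an incident direction $\omega$ and a direction of observation $\theta$. For compactly supported $q$, its values at a fixed $k$ are equivalent to the data of the Calder\'on problem (see \cite{uhlmann}). The amplitude is a function of $2n-1$ variables and $q$ is a function of $n$ variables, so one expects that much less data should suffice. The two classical choices are the \emph{backscattering data} $a_q(k,-\omega,\omega)$ and the \emph{fixed angle data} $a_q(k,\theta,\omega_0)$ for a single $\omega_0$.

To our knowledge, uniqueness in the backscattering problem is still open. Local and generic results were obtained in \cite{eskinralston, stefanov}, and potentials whose difference has controlled angular derivatives were treated in \cite{rakeshuhlmann}. As pointed out there, it is not even known whether vanishing backscattering data force $q=0$. For the fixed angle problem, uniqueness from two opposite incident directions was proved in \cite{rakeshsalo1, rakeshsalo2}. See \cite{mps} for the magnetic case and the preprint \cite{si}, which announces a result for one direction.

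Inverse problems for fractional operators are often more tractable than the local ones. It was shown in \cite{gsu} that the potential in $(-\Delta)^s+q$ is determined by partial exterior measurements of the Dirichlet-to-Neumann map, and in \cite{grsu} that one measurement is enough. Li \cite{li1, li2} treated fractional magnetic operators, and unknown metrics were recovered in \cite{fgkrsu, fku}. As recalled in \cite{li1}, the order $s=\frac12$ gives the Hamiltonian of a relativistic spinless particle (see also \cite{ichinose}). For such a particle the natural measurement is the scattering amplitude, and here less is known. The potential has been recovered from full scattering data in \cite{jung, ishida, dgm}, and its asymptotics at infinity from fixed energy data in \cite{uhlmannwang}. The fixed angle and backscattering problems for $(-\Delta)^s+q$ are posed as open problems in \cite{dgm}.

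Here we study these two problems for
$$H_q:= H_0+q,\qquad H_0:=(-\Delta+m^2)^s\qquad (0<s<1,\ m\geq 0),$$
where $q$ is bounded, compactly supported and possibly complex-valued. When $m=0$ this is the operator of \cite{li1} with Euclidean leading part and no magnetic potential. When $s=\frac12$ it is the relativistic Hamiltonian of mass $m$.

Let $E(k):=(k^2+m^2)^s$. For $k>0$ outside a discrete set and $\omega\in S^{n-1}$, the equation $H_qu=E(k)u$ has a unique outgoing solution, i.e. a solution of
\begin{equation}\label{LS}
u= e^{ik\omega\cdot x}-(H_0-E(k)-i0)^{-1}(qu).
\end{equation}
Up to a known factor, its far field pattern is the scattering amplitude
\begin{equation}\label{amp}
a_q(k,\theta,\omega):=\int e^{-ik\theta\cdot x}q(x)u(x)\,dx,\qquad \theta\in S^{n-1}.
\end{equation}
We fix a nonempty open interval $I\subset(0,\infty)$, a nonempty open set $U\subset S^{n-1}$ and $\omega_0\in S^{n-1}$. Two potentials have the same backscattering data if
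\begin{equation}\label{B}
a_{q_1}(k,-\omega,\omega)=a_{q_2}(k,-\omega,\omega),\qquad k\in I,\ \omega\in U,\tag{B}
\end{equation}
and the same fixed angle data if
\begin{equation}\label{F}
a_{q_1}(k,\theta,\omega_0)=a_{q_2}(k,\theta,\omega_0),\qquad k\in I,\ \theta\in U.\tag{F}
\end{equation}
In both conditions we only use those $k$ for which the two sides are defined.

Our main result concerns positive mass.

\begin{thm}\label{main}
Suppose $m>0$ and $q_1,q_2\in L^\infty(\mathbb{R}^n)$ are compactly supported and satisfy \eqref{B} or \eqref{F}. Then $q_1=q_2$ in each of the following cases:
\begin{enumerate}[(i)]
\item $s$ is irrational;
\item $s=\frac12$ and $\|q_j\|_{L^\infty}\leq \frac12 m$ for $j=1,2$;
\item $s$ is arbitrary and $\|q_j\|_{L^\infty}\leq \frac25 m^{2s}$ for $j=1,2$.
\end{enumerate}
\end{thm}

\begin{remark}
In case (i) we prove more. For a single pair $\theta\neq\omega$, the function $a_q(\cdot,\theta,\omega)|_I$ determines $\hat q$ on the line $\mathbb{R}(\theta-\omega)$, which is exactly the information contained in the Born approximation.

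The bound in (ii) is not a weak scattering assumption. In physical units it reads $|q|\leq\frac12mc^2$, and the size of the support is unrestricted. It allows arbitrarily many bound states, and any given bounded potential satisfies it once $c$ is large enough.
\end{remark}

For the fractional Laplacian itself we solve the fixed angle problem at every irrational order.

\begin{thm}\label{massless}
Suppose $m=0$ and $s$ is irrational. If $q_1,q_2\in C^\infty_c(\mathbb{R}^n)$ satisfy \eqref{F}, then $q_1=q_2$.
\end{thm}

The next theorem holds for every order and mass. It answers the fractional version of the question from \cite{rakeshuhlmann} mentioned above.

\begin{thm}\label{hull}
Suppose $m\geq0$, $0<s<1$ and $q\in L^\infty(\mathbb{R}^n)$ is real and compactly supported. For each $\omega$, the function $a_q(\cdot,-\omega,\omega)|_I$ determines $\inf\{\omega\cdot x: x\in\mathrm{supp}\,q\}$, and it vanishes identically only if $q=0$. In particular, if two such potentials satisfy \eqref{B}, then their supports have the same convex hull.
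\end{thm}

Finally, under an a priori bound of any size, only finitely many orders in a compact subset of $(0,1)$ have to be excluded.

\begin{thm}\label{rational}
Let $m\geq 0$, $r,\rho>0$ and let $J\subset(0,1)$ be compact. There is a finite set $J_0$ of rational numbers, depending only on $n,m,r,\rho,J$, such that the following holds for $s\in J\setminus J_0$ and real $q_1,q_2$ supported in $B_r(0)$.
\begin{enumerate}[(i)]
\item If $m>0$ and $\|q_j\|_{L^\infty}\leq\rho$, then each of \eqref{B} and \eqref{F} implies $q_1=q_2$.
\item If $m=0$, the $q_j$ are smooth and $(2\pi)^{-n}\|\hat q_j\|_{L^1}\leq\rho$, then \eqref{F} implies $q_1=q_2$.
\end{enumerate}
\end{thm}

\begin{remark}
The Runge approximation argument of \cite{gsu, li1} does not apply here, because the far field does not determine a solution outside the support of the potential. We use a different consequence of nonlocality. The amplitude is the restriction of a function $t_q(z;k\omega,k\theta)$, meromorphic in the energy $z$, to the curve $z=E(k)$. Continuing around the branch point $k=im$ changes $z$ and returns $k$ to its original value. The measured data therefore determine $t_q$ at energies off the spectrum, where multiple scattering can be controlled. For $m>0$ and irrational $s$ they determine it at all such energies.

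The branch point of the symbol was used to prove antilocality in \cite{segalgoodman}. Powers which do not differ by an integer are separated, in another setting, by the entanglement principle of \cite{fku0, feizlin}. The Born series is a classical tool, and Theorem \ref{hull} rests on a version of the optical theorem at complex energy. For $s=1$, single frequency backscattering data determine a possibly empty subset of the convex hull of the support \cite{hks}.

We do not settle full uniqueness in the backscattering problem for $m=0$, nor the case of arbitrarily large potentials at a given rational order. Magnetic potentials are not treated.
\end{remark}

Section 2 collects notation and standard facts. In Section 3 we introduce the transition operator and estimate its Born series. In Section 4 we construct the scattering amplitude and continue it analytically. The theorems are proved in Section 5.

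\section{Preliminaries}

We use the following conventions.
\begin{itemize}
\item $n\geq2$, $0<s<1$, $m\geq 0$ and $M:=m^{2s}$
\item $B:=B_r(0)$ is an open ball containing the supports of all potentials considered
\item $e_\xi(x):=e^{i\xi\cdot x}$ for $\xi\in\mathbb{C}^n$, and $D:=-i\nabla$
\item $\mathcal{Z}:=\mathbb{C}\setminus[M,\infty)$ and $\delta(z):=\mathrm{dist}(z,[M,\infty))$
\item $\mathcal{Q}:=\{k\in\mathbb{C}:\mathrm{Re}\,k>0,\ \mathrm{Im}\,k>0\}$
\item $E(k)=(k^2+m^2)^s$ always denotes the principal branch, so $\mathrm{Im}\,E(k)>0$ on $\mathcal{Q}$
\item $w:=q_1-q_2$, and $c,C$ denote positive constants.
\end{itemize}

\subsection{Fourier transform and holomorphic functions}

We write $\mathcal{F}f(\xi)=\hat f(\xi):=\int e^{-ix\cdot\xi}f(x)\,dx$. If $f\in L^1$ is supported in $B$, then $\hat f$ is entire, and Bernstein's inequality gives
\begin{equation}\label{bern}
\|\partial_n^j\hat f\|_{L^\infty(\mathbb{R}^n)}\leq r^j\|\hat f\|_{L^\infty(\mathbb{R}^n)}.
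\end{equation}

We will use the analytic Fredholm theorem (see Appendix C of \cite{dz}). If $K(z)$ is a holomorphic family of compact operators on a connected open set and $1+K(z)$ is invertible at one point, then it is invertible outside a discrete set and its inverse is meromorphic.

We also need an elementary fact. If $K$ is a compact subset of an open disc $\mathbb{D}$, then there is $\vartheta<1$ such that every holomorphic function $f$ on $\mathbb{D}$ with at least $\nu$ zeros in $K$ satisfies
\begin{equation}\label{blaschke}
\sup_K|f|\leq\vartheta^\nu\sup_{\mathbb{D}}|f|.
\end{equation}
To see this, divide $f$ by the Blaschke factors of these zeros and apply the maximum principle.

\subsection{Resolvents and heat kernels}

The operator $H_0$ is self-adjoint with domain $H^{2s}(\mathbb{R}^n)$ and spectrum $[M,\infty)$. Its resolvent $R_0(z):=(H_0-z)^{-1}$ is holomorphic on $\mathcal{Z}$ and has norm $1/\delta(z)$ on $L^2$.

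For $t>0$ there is a probability measure $\nu_t$ on $(0,\infty)$ with $e^{-t\lambda^s}=\int_0^\infty e^{-\tau\lambda}\,d\nu_t(\tau)$ for $\lambda\geq0$ (see \cite{ssv}). Hence $e^{-tH_0}$ is the convolution with
$$p_t(x):=\int_0^\infty e^{-\tau m^2}(4\pi\tau)^{-n/2}e^{-|x|^2/4\tau}\,d\nu_t(\tau)\geq0,\qquad \int p_t(x)\,dx=e^{-tM}.$$
Let $\lambda>0$ and $\mathrm{Re}\,z\leq-\lambda$. Then $R_0(z)$ is the convolution with $g_z:=\int_0^\infty e^{tz}p_t\,dt$, and
\begin{equation}\label{dom}
|g_z|\leq g_{-\lambda},\qquad \|g_{-\lambda}\|_{L^1}=\frac1{M+\lambda}.
\end{equation}

\section{Transition Operator $T_q(z)$}

Let $G(z):=1_BR_0(z)1_B$, acting on $L^2(B)$. By Rellich's theorem this is a holomorphic family of compact operators on $\mathcal{Z}$. The operator $1+G(z)q$ is invertible when $\delta(z)>\|q\|_{L^\infty}$, so it is invertible outside a discrete subset $P_q$ of $\mathcal{Z}$.

\begin{define}
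For $z\in\mathcal{Z}\setminus P_q$ and $\xi,\eta\in\mathbb{C}^n$ we define
$$T_q(z):=q(1+G(z)q)^{-1},\qquad t_q(z;\xi,\eta):=\int_Be_{-\eta}\,T_q(z)e_\xi\,dx.$$
For two potentials we write $d:=t_{q_1}-t_{q_2}$.
\end{define}

The function $t_q$ is jointly holomorphic in $(z,\xi,\eta)$, with at most poles in $z$ at the points of $P_q$. Note that no relation between $z$ and $\xi,\eta$ is imposed.

\begin{prop}\label{basic}
\begin{enumerate}[(i)]
\item If $\delta(z)>\|q\|_{L^\infty}$ and $\xi,\eta\in\mathbb{R}^n$, then
\begin{equation}\label{born}
t_q(z;\xi,\eta)=\hat q(\eta-\xi)+\sum_{l\geq1}(-1)^l\int e_{-\eta}\,(qR_0(z))^l(qe_\xi)\,dx,
\end{equation}
and the $l$-th term is bounded by $|B|\,\|q\|^{l+1}_{L^\infty}\delta(z)^{-l}$. In particular,
\begin{equation}\label{limit}
\lim_{z\to-\infty}t_q(z;\xi,\eta)=\hat q(\eta-\xi).
\end{equation}
\item If $z\notin P_{q_1}\cup P_{q_2}$, $u_1:=(1+G(z)q_1)^{-1}e_\xi$ and $u_2:=(1+G(z)q_2)^{-1}e_{-\eta}$, then
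\begin{equation}\label{identity}
d(z;\xi,\eta)=\int_Bwu_1u_2\,dx.
\end{equation}
\item If $q$ is real and $\mathrm{Im}\,z>0$, then $z\notin P_q$ and
\begin{equation}\label{real}
(1+G(z)q)^{-1}=1-1_B(H_q-z)^{-1}q.
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
Part (i) is the Neumann series.

The symbol of $R_0(z)$ is even, so $G=G(z)$ is symmetric for the bilinear pairing $\int_Bfg$. Hence $1+q_2G$ is the transpose of $1+Gq_2$ and is invertible. Since $T_{q_2}=(1+q_2G)^{-1}q_2$, we have
$$T_{q_1}-T_{q_2}=(1+q_2G)^{-1}(q_1-q_2)(1+Gq_1)^{-1},$$
which gives (ii).

In (iii) the operator $H_q$ is self-adjoint, and \eqref{real} follows from the second resolvent identity.
\end{proof}

In our applications $z$, $\xi$ and $\eta$ will all depend on the Fourier variable $\eta-\xi$. For this reason we need a majorant of the nonlinear part of \eqref{born} which depends on $\eta-\xi$ alone.

\begin{lemma}\label{majorant}
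Suppose $\|q_j\|_{L^\infty}\leq\rho$ for $j=1,2$, $\lambda>0$ and $v:=\rho/(M+\lambda)<1$. Then there is a function $N_\lambda\geq0$ on $\mathbb{R}^n$ such that
$$|d(z;\xi,\eta)-\hat w(\eta-\xi)|\leq N_\lambda(\eta-\xi),\qquad \xi,\eta\in\mathbb{R}^n,\quad \mathrm{Re}\,z\leq-\lambda,$$
and
$$\|N_\lambda\|_{L^2}\leq\big((1-v)^{-2}-1\big)\|\hat w\|_{L^2}.$$
\end{lemma}
\begin{proof}
We have $\delta(z)\geq M+\lambda>\rho$, so \eqref{born} applies. For $y=(y_1,\dots,y_l)\in(\mathbb{R}^n)^l$ let
$$Q_{j,y}(x):=q_j(x)\,q_j(x-y_1)\cdots q_j(x-y_1-\cdots-y_l).$$
Writing each $R_0(z)$ as a convolution and using Fubini's theorem, we get
$$\int e_{-\eta}\,(q_jR_0(z))^l(q_je_\xi)\,dx=\int\hat Q_{j,y}(\eta-\xi)\,e^{-i\xi\cdot(y_1+\cdots+y_l)}\prod_{i=1}^lg_z(y_i)\,dy.$$
By \eqref{dom}, the first estimate holds with
$$N_\lambda(\zeta):=\sum_{l\geq1}\int_{(\mathbb{R}^n)^l}|\hat Q_{1,y}(\zeta)-\hat Q_{2,y}(\zeta)|\prod_{i=1}^lg_{-\lambda}(y_i)\,dy.$$
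Changing one factor at a time shows that $\|Q_{1,y}-Q_{2,y}\|_{L^2}\leq(l+1)\rho^l\|w\|_{L^2}$. Minkowski's inequality and Plancherel's theorem now give
$$\|N_\lambda\|_{L^2}\leq\sum_{l\geq1}(l+1)v^l\|\hat w\|_{L^2}=\big((1-v)^{-2}-1\big)\|\hat w\|_{L^2}.$$
\end{proof}

\section{Scattering Problem and Scattering Amplitude}

\subsection{Scattering solutions}

\begin{lemma}\label{lap}
The family $G(E(k))$, $k\in\mathcal{Q}$, extends to a holomorphic family of compact operators on a connected neighborhood of $\mathcal{Q}\cup(0,\infty)$.
\end{lemma}
\begin{proof}
Fix $k_0>0$. For $k$ in a small disc centered at $k_0$, let $c(k):=s^{-1}(k^2+m^2)^{1-s}$ and
$$b(\lambda,k):=\frac1{(\lambda+m^2)^s-E(k)}-\frac{c(k)}{\lambda-k^2}.$$
The simple poles at $\lambda=k^2$ cancel, so $b$ is holomorphic near $(k_0^2,k_0)$. For $\lambda\geq0$ away from $k_0^2$, both terms are holomorphic in $k$ and uniformly bounded if the disc is small. Thus $b(-\Delta,k)$ is a holomorphic family of bounded operators on $L^2(\mathbb{R}^n)$. For $k\in\mathcal{Q}$ in the disc we have
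\begin{equation}\label{split}
R_0(E(k))=c(k)(-\Delta-k^2)^{-1}+b(-\Delta,k).
\end{equation}
The operator $(-\Delta-k^2)^{-1}$ is the convolution with
$$\frac i4\Big(\frac k{2\pi|x|}\Big)^{n/2-1}H^{(1)}_{n/2-1}(k|x|),$$
so its restriction to $B$ extends holomorphically to $\mathrm{Re}\,k>0$. The extensions obtained on different discs agree on overlaps. They are compact because the compact operators form a closed subspace which contains their values on $\mathcal{Q}$.
\end{proof}

\begin{define}
We call $k>0$ regular for $q$ if $1+G(E(k)+i0)q$ is invertible on $L^2(B)$, where $G(E(k)+i0)$ denotes the extension in Lemma \ref{lap}.
\end{define}

Since $\delta(E(k))\to\infty$ along the ray $\arg k=\pi/4$, the analytic Fredholm theorem shows that all $k$ outside a discrete subset of $(0,\infty)$ are regular. For regular $k$, equation \eqref{LS} has a unique solution $u\in L^2_{\mathrm{loc}}$.

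By \eqref{split}, $u-e_{k\omega}$ is the sum of an $L^2$ function and the outgoing Helmholtz wave $-c(k)(-\Delta-k^2-i0)^{-1}(qu)$. The far field pattern of this wave is a known nonzero multiple of $\widehat{qu}(k\theta)$. This justifies \eqref{amp}, and
\begin{equation}\label{shell}
a_q(k,\theta,\omega)=t_q(E(k)+i0;k\omega,k\theta).
\end{equation}

\begin{remark}
Since $T_q$ is symmetric, we have $a_q(k,\theta,\omega)=a_q(k,-\omega,-\theta)$. Fixing the direction of observation, as in \cite{dgm}, therefore gives the same problem as \eqref{F}.
\end{remark}

\subsection{Analytic continuation of the amplitude}

\begin{define}
We call a pair $(\theta,\omega)$ matched if $a_{q_1}(k,\theta,\omega)=a_{q_2}(k,\theta,\omega)$ for all $k\in I$ which are regular for $q_1$ and $q_2$.
\end{define}

\begin{lemma}\label{cover}
Under \eqref{B} all pairs $(-\omega,\omega)$ are matched, and under \eqref{F} all pairs $(\theta,\omega_0)$ are matched. In either case almost every $\zeta\in\mathbb{R}^n$ can be written as $\zeta=k(\theta-\omega)$ with $k\in\mathbb{R}$ and $(\theta,\omega)$ matched.
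\end{lemma}
\begin{proof}
By \eqref{shell} the amplitude is real analytic in $(\theta,\omega)$. Since $S^{n-1}$ is connected, the first statement follows. Under \eqref{B}, for $\zeta\neq0$ we take $k=|\zeta|/2$ and $\theta=-\omega=\zeta/|\zeta|$. Under \eqref{F}, for $\zeta\cdot\omega_0\neq0$ we take $k=-|\zeta|^2/(2\zeta\cdot\omega_0)$ and $\theta=\omega_0+\zeta/k$, which is a unit vector.
\end{proof}

The following proposition is the key step. It moves the data off the spectrum.

\begin{prop}\label{cont}
Suppose $(\theta,\omega)$ is matched. Then $d(z;k\omega,k\theta)=0$ in each of the following cases, provided $z\notin P_{q_1}\cup P_{q_2}$:
\begin{enumerate}[(i)]
\item $m\geq0$, $k=i\kappa$ with $\kappa>m$, and $z=e^{i\pi s}(\kappa^2-m^2)^s$;
\item $m=0$, $k=-\kappa$ with $\kappa>0$, and $z=e^{2\pi is}\kappa^{2s}$;
\item $m>0$, $k\in\mathbb{R}$, and $z=e^{2\pi ijs}E(k)$ with $j\in\mathbb{Z}$, $js\notin\mathbb{Z}$.
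\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{lap}, $d(E(k);k\omega,k\theta)$ extends meromorphically from $\mathcal{Q}$ across $(0,\infty)$. By \eqref{shell} the extension vanishes on $I$ outside a discrete set. Hence
\begin{equation}\label{quadrant}
d(E(k);k\omega,k\theta)=0,\qquad k\in\mathcal{Q}.
\end{equation}
Here and below, identities are between meromorphic functions of $k$. Letting $k\to i\kappa$ gives (i).

Suppose $m=0$. On the sector $0<\arg k<\pi/s$ of the Riemann surface of the logarithm we have $0<\arg k^{2s}<2\pi$, so $k^{2s}\in\mathcal{Z}$. Thus \eqref{quadrant} extends to this sector. It contains the ray $\arg k=\pi$ because $s<1$, and this gives (ii).

Suppose $m>0$. Let $V$ be a punctured disc centered at $im$, so small that $0<|k^2+m^2|<m^2$ on $V$. On the universal cover of $V$, the function
$$z(k):=\exp(s\log(k^2+m^2))$$
is holomorphic and satisfies $|z(k)|<M$. In particular it takes values in $\mathcal{Z}$, so $d(z(k);k\omega,k\theta)$ is meromorphic on the whole cover. By \eqref{quadrant} it vanishes on one lift of $V\cap\mathcal{Q}$, and therefore it vanishes identically.

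The principal branch $E$ is holomorphic in the strip $S:=\{|\mathrm{Im}\,k|<m\}$, where $\mathrm{Re}(k^2+m^2)>0$. Each turn around $im$ multiplies $z(k)$ by $e^{2\pi is}$. Hence for every $j\in\mathbb{Z}$,
\begin{equation}\label{sheet}
d(e^{2\pi ijs}E(k);k\omega,k\theta)=0,\qquad k\in V\cap S.
\end{equation}
The left side is meromorphic on the open set $S_j:=\{k\in S:e^{2\pi ijs}E(k)\in\mathcal{Z}\}$. We have $E>0$ on the connected set $\mathbb{R}\cup i[0,m)$, so this set lies in $S_j$ when $js\notin\mathbb{Z}$. It also meets $V$. Thus \eqref{sheet} holds on the component of $S_j$ which contains $\mathbb{R}$, and this gives (iii).
\end{proof}

\section{Proof of the Main Theorems}

\subsection{Positive mass}

We first note that for every $s\in(0,1)$ there is $j\in\mathbb{Z}$ such that
\begin{equation}\label{sigma}
\sigma:=e^{2\pi ijs}\quad\text{satisfies}\quad\mathrm{Re}\,\sigma\leq-\tfrac12.
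\end{equation}
For irrational $s$ the numbers $e^{2\pi ijs}$ are dense in the unit circle. If $s=a/b$ in lowest terms, they are all the $b$-th roots of unity, and $2\pi\lfloor b/2\rfloor/b\in[2\pi/3,\pi]$ since $b\geq2$. For $s=\frac12$ we have $\sigma=-1$.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $s$ is irrational. Fix a matched pair $(\theta,\omega)$ and $k\in\mathbb{R}$. The function $z\mapsto d(z;k\omega,k\theta)$ is meromorphic on the connected set $\mathcal{Z}$. By Proposition \ref{cont}(iii), it vanishes at all points $e^{2\pi ijs}E(k)$, $j\neq0$, outside a discrete subset of $\mathcal{Z}$. These points accumulate at $-E(k)\in\mathcal{Z}$, so the function vanishes identically. Letting $z\to-\infty$ and using \eqref{limit}, we obtain
$$\hat w(k(\theta-\omega))=0.$$
By Lemma \ref{cover}, $\hat w=0$ almost everywhere. This proves case (i).

In the other two cases take $\sigma$ as in \eqref{sigma} and apply Lemma \ref{majorant} with $\lambda:=-M\,\mathrm{Re}\,\sigma$. In case (ii) we have $\lambda=M=m$ and $v=\frac14$. In case (iii) we have $\lambda\geq M/2$ and $v\leq\frac4{15}$. So in both cases
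$$(1-v)^{-2}-1\leq\frac{104}{121}<1.$$
For almost every $\zeta$ write $\zeta=k(\theta-\omega)$ as in Lemma \ref{cover}, and let $z:=\sigma E(k)$. Since $E(k)\geq M$, we have $\mathrm{Re}\,z\leq-\lambda$. In particular $z\notin P_{q_1}\cup P_{q_2}$, and Proposition \ref{cont}(iii) gives $d(z;k\omega,k\theta)=0$. Hence $|\hat w|\leq N_\lambda$ almost everywhere, and
$$\|\hat w\|_{L^2}\leq\frac{104}{121}\|\hat w\|_{L^2}.$$
We conclude that $w=0$.
\end{proof}

\subsection{Zero mass}

When $m=0$ the branch point corresponds to the bottom of the spectrum, and we cannot wind around it repeatedly inside $\mathcal{Z}$. We separate the terms of the Born series at high frequency instead.

Suppose $m=0$ and $q_1,q_2\in C^\infty_c(B)$ satisfy \eqref{F}. Choose coordinates in which $-\omega_0=\mathbf{e}:=(0,\dots,0,1)$, write $\zeta=(\zeta',\zeta_n)$ and define
$$\Phi(\xi):=(|\mathbf{e}+\xi|^{2s}-e^{2\pi is})^{-1}.$$
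Since $e^{2\pi is}\notin[0,\infty)$, this function is bounded on $\mathbb{R}^n$ and smooth near $0$. For $h=1/\kappa$ we have
$$R_0(e^{2\pi is}\kappa^{2s})(e^{i\kappa x_n}f)=h^{2s}e^{i\kappa x_n}\Phi(hD)f.$$
Thus Lemma \ref{cover}, Proposition \ref{cont}(ii) and \eqref{born} give
\begin{equation}\label{series}
\hat w(\zeta)+\sum_{l\geq1}(-1)^lh^{2sl}\hat f_{l,h}(\zeta)=0,\qquad
f_{l,h}:=(q_1\Phi(hD))^lq_1-(q_2\Phi(hD))^lq_2,
\end{equation}
whenever $|\mathbf{e}+h\zeta|=1$ and $h^{2s}\|\Phi\|_{L^\infty}\max_j\|q_j\|_{L^\infty}<1$.

\begin{lemma}\label{moments}
Let $N$ be a positive integer such that none of the numbers $2sl$, $l\geq1$, is an integer less than $N$. Then
$$\partial_n^j\hat w(\zeta',0)=0,\qquad \zeta'\in\mathbb{R}^{n-1},\quad 0\leq j<N.$$
\end{lemma}
\begin{proof}
By continuity we may assume $\zeta'\neq0$. Let
$$\zeta(h):=(\zeta',\tau(h)),\qquad \tau(h):=\frac{\sqrt{1-h^2|\zeta'|^2}-1}{h}=-\frac{|\zeta'|^2}{2}h+O(h^3).$$
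Then $\tau$ is analytic near $0$ and $|\mathbf{e}+h\zeta(h)|=1$.

Since $\Phi$ is bounded, and smooth near $0$, its Taylor coefficients $\Phi_\alpha$ at $0$ satisfy
$$\Big|\Phi(\xi)-\sum_{|\alpha|<L}\Phi_\alpha\xi^\alpha\Big|\leq C_L|\xi|^L,\qquad \xi\in\mathbb{R}^n,$$
for every $L\geq1$. Hence $\Phi(hD)$ is uniformly bounded on every Sobolev space $H^t(\mathbb{R}^n)$, and
$$\Phi(hD)=\sum_{|\alpha|<L}h^{|\alpha|}\Phi_\alpha D^\alpha+O(h^L)\quad\text{as an operator }H^{t+L}\to H^t.$$
Multiplication by $q_j$ is also bounded on every $H^t$. By induction on $l$, each $(q_j\Phi(hD))^lq_j$ has a complete asymptotic expansion in nonnegative integer powers of $h$, in every $H^t$. These functions are supported in $B$, so each $\hat f_{l,h}(\zeta(h))$ has such an expansion as well.

By Proposition \ref{basic}(i), the terms of \eqref{series} with $2sl\geq N$ add up to $O(h^N)$. Therefore, with suitable constants $\beta_{l,j}$,
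$$\sum_{0\leq j<N}\beta_{0,j}h^j+\sum_{\substack{l\geq1,\ j\geq0\\ 2sl+j<N}}\beta_{l,j}h^{2sl+j}=O(h^N),\qquad h\to0^+,$$
where the $\beta_{0,j}$ are the Taylor coefficients of $\hat w(\zeta',\tau(h))$. Both sums are finite and, by hypothesis, no exponent in the second sum is an integer. It follows that $\beta_{0,j}=0$ for $j<N$, i.e. $\hat w(\zeta',\tau(h))=O(h^N)$. Since $\tau(0)=0$ and $\tau'(0)\neq0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{massless}]
For irrational $s$, Lemma \ref{moments} applies with every $N$. Thus for each $\zeta'$ the entire function $\hat w(\zeta',\cdot)$ vanishes to infinite order at $0$, so $w=0$.
\end{proof}

\subsection{The convex hull of the support}

\begin{proof}[Proof of Theorem \ref{hull}]
For $\kappa>m$ let $z:=e^{i\pi s}(\kappa^2-m^2)^s$. By Proposition \ref{cont}(i), the function $a_q(\cdot,-\omega,\omega)|_I$ determines
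$$\beta(\kappa):=t_q(z;i\kappa\omega,-i\kappa\omega).$$
Note that $\mathrm{Im}\,z>0$ because $0<s<1$. Let $f:=qe^{-\kappa\omega\cdot x}$, which is real, and let $\psi:=(H_q-z)^{-1}f$. By \eqref{real},
$$\beta(\kappa)=\int qe^{-2\kappa\omega\cdot x}\,dx-(\psi,f)_{L^2}.$$
Substituting $f=(H_q-z)\psi$ and taking imaginary parts, we find
\begin{equation}\label{optical}
-\mathrm{Im}\,\beta(\kappa)=(\mathrm{Im}\,z)\,\|\psi\|^2_{L^2}.
\end{equation}
So $\beta$ vanishes identically if and only if $q=0$.

Suppose $q\neq0$ and let $\ell:=\min\{\omega\cdot x:x\in\mathrm{supp}\,q\}$. For large $\kappa$ we have $\mathrm{Im}\,z\geq1$ and $|z|\leq\kappa^2$. Since $\|\psi\|_{L^2}\leq\|f\|_{L^2}/\mathrm{Im}\,z$, \eqref{optical} gives
$$|\mathrm{Im}\,\beta(\kappa)|\leq Ce^{-2\kappa\ell}.$$
Given $\epsilon>0$, choose a real $\chi\in C^\infty_c(\{\omega\cdot x<\ell+\epsilon\})$ with $\int q\chi=1$, and let $\phi:=\chi e^{\kappa\omega\cdot x}$. Then
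$$1=(f,\phi)_{L^2}=(\psi,(H_q-\bar z)\phi)_{L^2}\leq C_\epsilon\kappa^2e^{\kappa(\ell+\epsilon)}\|\psi\|_{L^2},$$
so \eqref{optical} also gives
$$|\mathrm{Im}\,\beta(\kappa)|\geq c_\epsilon\kappa^{-4}e^{-2\kappa(\ell+\epsilon)}.$$
Since $\epsilon$ is arbitrary, we obtain
$$\ell=-\lim_{\kappa\to\infty}\frac1{2\kappa}\log|\mathrm{Im}\,\beta(\kappa)|.$$
The last statement of the theorem follows because, under \eqref{B}, every pair $(-\omega,\omega)$ is matched.
\end{proof}

\subsection{Rational orders}

\begin{proof}[Proof of Theorem \ref{rational}]
By Theorems \ref{main} and \ref{massless} we may assume that $s=a/b\in J$ is rational and in lowest terms. Only finitely many such $s$ have $a$ or $b$ below a given bound, so it suffices to prove uniqueness when $a$ and $b$ are large. All constants below depend only on $n,m,r,\rho,J$.

(i) Let $M_0:=\min_{s\in J}m^{2s}$, $\Lambda:=\max\{8\rho,M_0,1\}$ and
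$$K:=\{z:M_0\leq|z|\leq2\Lambda,\ \pi/4\leq\arg z\leq3\pi/4\},\qquad z_*:=(-1+i)\Lambda\in K.$$
Choose an open disc $\mathbb{D}\supset K$ whose closure lies in the upper half plane. We claim that
\begin{equation}\label{dbound}
|d(z;\xi,\eta)|\leq C\|w\|_{L^2},\qquad z\in\mathbb{D},\quad\xi,\eta\in\mathbb{R}^n.
\end{equation}
By \eqref{real}, the functions $u_1,u_2$ in \eqref{identity} are uniformly bounded in $L^2(B)$. The symbols
$$(1+|\xi|^2)^s\big((|\xi|^2+m^2)^s-z\big)^{-1},\qquad z\in\mathbb{D},\ s\in J,$$
satisfy Mikhlin's condition uniformly, so $R_0(z):L^p\to H^{2s,p}$ is uniformly bounded for $2\leq p\leq4$. Using $u_1=e_\xi-R_0(z)(q_1u_1)$ on $B$ and the Sobolev embedding finitely many times, we get $\|u_1\|_{L^4(B)}\leq C$. The same holds for $u_2$, and \eqref{dbound} follows from \eqref{identity}.

We apply Lemma \ref{majorant} with $\lambda:=\Lambda/2$. Then $v\leq\frac14$ and $\|N_\lambda\|_{L^2}\leq\frac79\|\hat w\|_{L^2}$. Write $\zeta=k(\theta-\omega)$ as in Lemma \ref{cover}.

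If $E(k)\geq\Lambda$, we take $z=\sigma E(k)$ with $\sigma$ as in \eqref{sigma}. Then $\mathrm{Re}\,z\leq-\lambda$, and Proposition \ref{cont}(iii) gives $|\hat w(\zeta)|\leq N_\lambda(\zeta)$.

If $E(k)<\Lambda$, then $|\zeta|\leq2|k|\leq C$. The holomorphic function $d(\cdot;k\omega,k\theta)$ on $\mathbb{D}$ vanishes at $E(k)$ times each $b$-th root of unity with argument in $[\pi/4,3\pi/4]$. It thus has at least $b/4-1$ zeros in $K$. Since $\mathrm{Re}\,z_*\leq-\lambda$, \eqref{blaschke} and \eqref{dbound} give
$$|\hat w(\zeta)|\leq N_\lambda(\zeta)+|d(z_*;k\omega,k\theta)|\leq N_\lambda(\zeta)+C\vartheta^{b/4}\|w\|_{L^2}.$$
The last term occurs only on a fixed bounded set of $\zeta$, so
$$\|\hat w\|_{L^2}\leq\Big(\frac79+C\vartheta^{b/4}\Big)\|\hat w\|_{L^2}.$$
Hence $w=0$ when $b$ is large.

(ii) We use the notation of \eqref{series}. Note that $\|q_j\|_{L^\infty}\leq\rho$, and that $\|\Phi\|_{L^\infty}$ is bounded uniformly for $s\in J$. On the Fourier side, multiplication by $q_j$ is convolution with $(2\pi)^{-n}\hat q_j$. Changing one factor at a time gives
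$$\|\hat f_{l,h}\|_{L^\infty}\leq(l+1)(\rho\|\Phi\|_{L^\infty})^l\|\hat w\|_{L^\infty}.$$
Choose $h_0\in(0,1)$ with $h_0^{2s}\rho\|\Phi\|_{L^\infty}\leq\frac14$ for all $s\in J$. If $\zeta_n<0$ and $|\zeta|\geq2/h_0$, then $h:=-2\zeta_n/|\zeta|^2$ satisfies $0<h\leq h_0$ and $|\mathbf{e}+h\zeta|=1$. So \eqref{series} gives
$$|\hat w(\zeta)|\leq\frac79\|\hat w\|_{L^\infty}.$$
Since $w$ is real and $\hat w$ is continuous, this holds for all $|\zeta|\geq2/h_0$.

If $2sl$ is an integer, then $b$ divides $2l$, so $2sl\geq a$. Thus Lemma \ref{moments} applies with $N=a$. By Taylor's formula in $\zeta_n$ and \eqref{bern},
$$|\hat w(\zeta)|\leq\frac{(2r/h_0)^a}{a!}\|\hat w\|_{L^\infty},\qquad|\zeta|\leq2/h_0.$$
For large $a$ the two estimates together give $\|\hat w\|_{L^\infty}\leq\frac79\|\hat w\|_{L^\infty}$, and hence $w=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{dgm}
Saumyajit Das, Tuhin Ghosh, and Shiqi Ma.
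\newblock Inverse scattering for the fractional Schr\"odinger equation.
\newblock {\em arXiv preprint arXiv:2509.12685}, 2025.

\bibitem{dz}
Semyon Dyatlov and Maciej Zworski.
\newblock {\em Mathematical theory of scattering resonances}.
\newblock American Mathematical Society, 2019.

\bibitem{eskinralston}
Gregory Eskin and James Ralston.
\newblock The inverse backscattering problem in three dimensions.
\newblock {\em Communications in Mathematical Physics}, 124:169--215, 1989.

\bibitem{fgkrsu}
Ali Feizmohammadi, Tuhin Ghosh, Katya Krupchyk, Angkana R\"uland, Johannes Sj\"ostrand, and Gunther Uhlmann.
\newblock Fractional anisotropic Calder\'on problem with external data.
\newblock {\em arXiv preprint arXiv:2502.00710}, 2025.

\bibitem{fku0}
Ali Feizmohammadi, Katya Krupchyk, and Gunther Uhlmann.
\newblock Calder\'on problem for fractional Schr\"odinger operators on closed Riemannian manifolds.
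\newblock {\em arXiv preprint}, 2024.

\bibitem{fku}
Ali Feizmohammadi, Katya Krupchyk, and Gunther Uhlmann.
\newblock Fractional Calder\'on problem with a potential.
\newblock {\em arXiv preprint arXiv:2610.06766}, 2026.

\bibitem{feizlin}
Ali Feizmohammadi and Yi-Hsuan Lin.
\newblock Entanglement principle for the fractional Laplacian with applications to inverse problems.
\newblock {\em arXiv preprint}, 2024.

\bibitem{grsu}
Tuhin Ghosh, Angkana R\"uland, Mikko Salo, and Gunther Uhlmann.
\newblock Uniqueness and reconstruction for the fractional Calder\'on problem with a single measurement.
\newblock {\em Journal of Functional Analysis}, 279:108505, 2020.

\bibitem{gsu}
Tuhin Ghosh, Mikko Salo, and Gunther Uhlmann.
\newblock The Calder\'on problem for the fractional Schr\"odinger equation.
\newblock {\em Analysis \& PDE}, 13:455--475, 2020.

\bibitem{hks}
Houssem Haddar, Steven Kusiak, and John Sylvester.
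\newblock The convex back-scattering support.
\newblock {\em SIAM Journal on Applied Mathematics}, 66:591--615, 2005.

\bibitem{ichinose}
Takashi Ichinose.
\newblock Magnetic relativistic Schr\"odinger operators and imaginary-time path integrals.
\newblock In {\em Mathematical physics, spectral theory and stochastic analysis}, pages 247--297. Springer, 2013.

\bibitem{ishida}
Atsuhide Ishida.
\newblock Propagation property and application to inverse scattering for fractional powers of negative Laplacian.
\newblock {\em East Asian Journal on Applied Mathematics}, 10:106--122, 2020.

\bibitem{jung}
Wolf Jung.
\newblock Geometrical approach to inverse scattering for the Dirac equation.
\newblock {\em Journal of Mathematical Physics}, 38:39--48, 1997.

\bibitem{li1}
Li Li.
\newblock The Calder\'on problem for the fractional magnetic operator.
\newblock {\em arXiv preprint arXiv:1911.11869}, 2019.

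\bibitem{li2}
Li Li.
\newblock Determining the magnetic potential in the fractional magnetic Calder\'on problem.
\newblock {\em arXiv preprint arXiv:2006.10150}, 2020.

\bibitem{mps}
Crist\'obal J. Mero\~no, Leyter Potenciano-Machado, and Mikko Salo.
\newblock The fixed angle scattering problem with a first order perturbation.
\newblock {\em arXiv preprint arXiv:2009.13315}, 2020.

\bibitem{rakeshsalo1}
Rakesh and Mikko Salo.
\newblock The fixed angle scattering problem and wave equation inverse problems with two measurements.
\newblock {\em Inverse Problems}, 36:035005, 2020.

\bibitem{rakeshsalo2}
Rakesh and Mikko Salo.
\newblock Fixed angle inverse scattering for almost symmetric or controlled perturbations.
\newblock {\em SIAM Journal on Mathematical Analysis}, 52:5467--5499, 2020.

\bibitem{rakeshuhlmann}
Rakesh and Gunther Uhlmann.
\newblock Uniqueness for the inverse backscattering problem for angularly controlled potentials.
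\newblock {\em Inverse Problems}, 30:065005, 2014.

\bibitem{ssv}
Ren\'e L. Schilling, Renming Song, and Zoran Vondra\v{c}ek.
\newblock {\em Bernstein functions: theory and applications}.
\newblock De Gruyter, second edition, 2012.

\bibitem{segalgoodman}
Irving E. Segal and Roe W. Goodman.
\newblock Anti-locality of certain Lorentz-invariant operators.
\newblock {\em Journal of Mathematics and Mechanics}, 14:629--638, 1965.

\bibitem{si}
Suliang Si.
\newblock Determination of the potential by a fixed angle scattering data.
\newblock {\em arXiv preprint arXiv:2506.21251}, 2025.

\bibitem{stefanov}
Plamen Stefanov.
\newblock Generic uniqueness for two inverse problems in potential scattering.
\newblock {\em Communications in Partial Differential Equations}, 17:55--68, 1992.

\bibitem{uhlmann}
Gunther Uhlmann.
\newblock Inverse problems: seeing the unseen.
\newblock {\em Bulletin of Mathematical Sciences}, 4:209--279, 2014.

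\bibitem{uhlmannwang}
Gunther Uhlmann and Yiran Wang.
\newblock Recovering asymptotics of potentials from the scattering of relativistic Schr\"odinger operators.
\newblock {\em arXiv preprint arXiv:2508.12463}, 2025.

\end{thebibliography}
\end{document}
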